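# Generic Finsler metrics have maximal holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every manifold of dimension at least two, the Finsler metrics whose restricted holonomy group is dense in the identity component of the diffeomorphism group of the indicatrix form an open and dense set. This settles a conjecture of Hubicska, Matveev and Muzsnay. In dimension at least three we also determine exactly which metrics of nonzero constant flag curvature have this property. The main tool is a Stone–Weierstrass theorem for diffeomorphism groups.

## 1. Introduction

Manifolds are smooth and connected. Finsler metrics are smooth and strongly convex on $TM\setminus0$. Diffeomorphism groups and spaces of vector fields carry the $C^\infty$ topology, and $\mathrm{Diff}_0$ denotes the identity component.

Let $(M,F)$ be a Finsler manifold of dimension $n\ge2$. We identify the indicatrix at $x$ with $S_x=(T_xM\setminus0)/\mathbb R_+$. Nonlinear parallel translations along piecewise smooth loops at $x$ form the holonomy group $\mathrm{Hol}_x$. Contractible loops give the subgroup $\mathrm{Hol}^0_x\subset\mathrm{Diff}_0(S_x)$. The holonomy is **maximal** if
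$$\overline{\mathrm{Hol}^0_x}=\mathrm{Diff}_0(S_x).$$
If $F$ is reversible, the holonomy commutes with $y\mapsto-y$. We then call it **maximal modulo $\pm$** if $\mathrm{Hol}^0_x$ induces a dense subgroup of $\mathrm{Diff}_0(S_x/\pm)$. Neither property depends on $x$.

### Previous results

Muzsnay and Nagy [MN1] proved that the Funk metric of the disc has maximal holonomy. This was extended to further projectively flat surfaces of constant curvature in [MN2, HM]. Mezrag and Muzsnay [MM] proved maximality in every dimension for projectively flat metrics of nonzero constant curvature under a symmetry assumption: at some point, both the norm and the projective factor are nonzero multiples of the Euclidean norm. Without symmetry, non-Riemannian projectively flat metrics of nonzero constant curvature were known to have infinite-dimensional holonomy [MN3].

For general metrics, the best result is due to Hubicska, Matveev and Muzsnay [HMM]. They found a $C^8$-open dense set of Finsler metrics with *infinite-dimensional* holonomy. They conjectured that the generic holonomy group is the full diffeomorphism group of the indicatrix.

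### New results

The $C^r$ topology on metrics is that of $C^r$ convergence on compact subsets of $TM\setminus0$.

**Theorem A.** *Let $M$ be any manifold of dimension $n\ge2$.*

1. *The set of all Finsler metrics with maximal holonomy is $C^6$-open if $n\ge3$, and $C^7$-open if $n=2$.*
2. *It is $C^\infty$-dense. The approximating metrics can be chosen to agree with the given one outside any prescribed ball in $M$.*
3. *Among reversible metrics, the same statements hold for maximality modulo $\pm$.*
4. *For every metric, $\mathrm{Hol}_x\cap\mathrm{Diff}_0(S_x)$ is meagre in $\mathrm{Diff}_0(S_x)$.*

By part 4, the conjecture can hold only after taking the closure, as is done in [MN1, MM]. Parts 1 and 2 prove it in that sense.

**Theorem B.** *Let $n\ge3$ and let $F$ have nonzero constant flag curvature. The holonomy is maximal if and only if $F$ is not reversible and its mean Berwald curvature is not identically zero. If $F$ is reversible, the holonomy is maximal modulo $\pm$ if and only if the mean Berwald curvature is not identically zero.*

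**Corollary C.**

1. *For $n\ge3$, a non-Riemannian locally projectively flat metric of nonzero constant curvature has maximal holonomy if it is not reversible, and maximal holonomy modulo $\pm$ if it is.*
2. *For every $n\ge2$, the Funk metric of every bounded smooth strongly convex domain in $\mathbb R^n$ has maximal holonomy.*

These results rest on a general density theorem. Let $N$ be a closed manifold of dimension $d\ge1$. Throughout, put
$$k=2\ \text{ if }d\ge2,\qquad k=3\ \text{ if }d=1.$$
Call a set $\mathcal A\subset\mathfrak X(N)$ **ample** if:

* **(J)** at every point, the $k$-jets of its elements span all $k$-jets of vector fields;
* **(T)** for all $p\ne q$, the pairs $(X(p),X(q))$, $X\in\mathcal A$, span $T_pN\oplus T_qN$.

**Theorem D.** *The flows of an ample set generate a dense subgroup of $\mathrm{Diff}_0(N)$.*

The projective vector fields on $\mathbb{RP}^d$ show that $k$ cannot be lowered. Dense subgroups generated by finitely many flows have been constructed before; see [JC] and the work of Lukatskii surveyed there. What matters here is that ampleness needs no symmetry and is stable under perturbation.

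The use of jet generation for holonomy comes from [HMM]. The proof of Theorem D uses the idea of Guillemin and Sternberg [GS] that the normal operator of a suitable Radon transform is pseudodifferential. Lemma 5 is in the spirit of the Ambrose–Singer theorem, and Section 5 uses Cartan's filtration of a transitive Lie algebra.

## 2. Preliminaries

We use two standard facts.

**(F1)** For a closed subgroup $H\subset\mathrm{Diff}(N)$, the set $\mathrm{Lie}(H)=\{X:\exp tX\in H\text{ for all }t\}$ is a closed $H$-invariant Lie subalgebra of $\mathfrak X(N)$. It contains $c'(0)$ for every smooth curve $c$ in $H$ with $c(0)=\mathrm{id}$. This follows from $c(t/m)^m\to\exp(tc'(0))$; see [O] and [MN1, §4].

**(F2)** Flows generate $\mathrm{Diff}_0(N)$, because this group is simple [Th].

Let $\mathfrak g\subset\mathfrak X(N)$ be a Lie algebra and put $\mathfrak g_p=\{X\in\mathfrak g:X(p)=0\}$. Let $\mathcal P_j$ be the space of homogeneous polynomial vector fields of degree $j$ on $T_pN$. Let $L_j(\mathfrak g,p)\subset\mathcal P_j$ consist of the degree $j$ Taylor terms of those $X\in\mathfrak g$ whose lower terms at $p$ vanish. Then $[L_i,L_j]\subset L_{i+j-1}$. Condition (J) says that $L_j=\mathcal P_j$ for $j\le k$ at every point.

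**Lemma 1.** *Every ample set contains a finite ample subset. Ampleness of a finite tuple is a $C^k$-open condition.*

*Proof.* By compactness, finitely many elements $X_i$ satisfy (J), and (J) is $C^k$-open. In a chart, (T) at the pair $(p,p+r\omega)$, with $|\omega|=1$, says that the vectors
$$\big(X_i(p),\ r^{-1}(X_i(p+r\omega)-X_i(p))\big)$$
span $\mathbb R^{2d}$. For small $r$ they are uniformly close to $(X_i(p),DX_i(p)\omega)$, which span by (J). This remains true after a $C^1$-small change of the $X_i$.

Thus there is $\delta>0$ such that (T) holds for $0<\mathrm{dist}(p,q)<\delta$ and all nearby tuples. The remaining pairs form a compact set. There (T) needs only finitely many fields and is $C^0$-open. ∎

**Lemma 2.** *A Lie algebra $\mathfrak g$ satisfying (J), with $\mathfrak g_p\ne\mathfrak g_q$ for all $p\ne q$, is ample.*

*Proof.* Suppose (T) fails at $p\ne q$. Then $\alpha(X(p))=\beta(X(q))$ for all $X\in\mathfrak g$, where the covectors $\alpha,\beta$ are both nonzero by (J).

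Let $X\in\mathfrak g$ have zero 1-jet at $p$. For $Z\in\mathfrak g_q$ we have $[Z,X](p)=0$, so $\beta(DZ(q)X(q))=0$. Since $DZ(q)$ is arbitrary, $X\in\mathfrak g_q$.

The distinct subspaces $\mathfrak g_p,\mathfrak g_q$ both have codimension $d$, so some $Z\in\mathfrak g_q$ has $Z(p)\ne0$. For $X$ as above, $[Z,X]\in\mathfrak g_p\cap\mathfrak g_q$. Its linear part at $p$ is $D^2X(p)(Z(p),\cdot)$, which is arbitrary by (J). Hence every element of $\mathfrak g_p$ is the sum of such a bracket and a field with zero 1-jet at $p$. Thus $\mathfrak g_p\subset\mathfrak g_q$, a contradiction. ∎

**Lemma 3.** *Let the Lie algebra $\mathfrak g$ satisfy (J), and let $u\ne0$ be a smooth density-valued 1-form. Then $\{\mathcal L_Xu:X\in\mathfrak g\}$ is infinite-dimensional. In particular, $\dim\mathfrak g=\infty$.*

*Proof.* Choose coordinates $z$ centred at a point $p$ where, up to a nonzero factor, $u(p)=dz_1\otimes|dz|$. We have $z_1^j\partial_1\in L_j(\mathfrak g,p)$ for all $j$. For $j\le k$ this is (J). For $d\ge2$ and $j=3$, use
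$$z_1^3\partial_1=[z_1^2\partial_2,z_1z_2\partial_1]+2[z_1^2\partial_1,z_1z_2\partial_2].$$
For larger $j$, use $[z_1^2\partial_1,z_1^j\partial_1]=(j-2)z_1^{j+1}\partial_1$.

If $X$ has leading term $z_1^j\partial_1$ with $j\ge1$, then $\mathcal L_Xu=2jz_1^{j-1}dz_1\otimes|dz|+O(|z|^j)$. These sections are linearly independent. ∎

## 3. Proof of Theorem D

Let $H$ be the closure of the group generated by the flows. Then $\mathfrak g=\mathrm{Lie}(H)$ is ample. By (F1) and (F2), it suffices to show that $\mathfrak g$ is dense in the Sobolev space $H^s(TN)$ for every integer $s\ge1$.

Fix a Riemannian metric on $N$, with volume density $dp$. We use only charts in which $dp$ is Lebesgue measure, and we put $\langle u,Y\rangle=\int u(Y)\,dp$. Let $V$ be the closure of $\mathfrak g$ in $H^s(TN)$, and let $W\subset H^{-s}(T^*N)$ be its annihilator. Both are real spaces, and $V$ is $H$-invariant. We must prove that $W=0$.

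The plan is to show that $V$ and $W$ cannot both be large at the same frequency scale, while at every scale one of them must be.

Besides basic properties of wave front sets and microlocal elliptic regularity [Hö, §§8.1, 18.1], we use the standard description of pseudodifferential kernels ([K], [Ta, Ch. 7, §2]) in the following form.

**(F3)** On a closed manifold of dimension $2d$, let an integrable matrix-valued kernel $\mathcal K$ be smooth off the diagonal. Suppose that locally
$$\mathcal K(z,z+\rho\theta)=\rho^{-d}\kappa(z,\rho,\theta),\qquad|\theta|=1,$$
with $\kappa$ smooth up to $\rho=0$. Then $\mathcal K$ defines a classical pseudodifferential operator of order $-d$. Its principal symbol is the Fourier transform of $\rho^{-d}\kappa(z,0,\theta)$ in the variable $\rho\theta$.

Write $u\boxtimes Y$ for the distribution $u(p)\otimes Y(q)$ on $N\times N$.

**Proposition 4.** *If $u\in W$ and $Y\in V$, then $(p,p;-\eta,\eta)\notin\mathrm{WF}(u\boxtimes Y)$ for every $p\in N$ and $\eta\in T_p^*N\setminus0$.*

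*Proof.* **Step 1: a family of diffeomorphisms.** Choose an ample tuple $X_1,\dots,X_m\in\mathfrak g$ and put $\varphi_t=\exp(\sum t_iX_i)\in H$. The fields $(\partial_{t_i}\varphi_t)\circ\varphi_t^{-1}$ tend to $X_i$ as $t\to0$. By Lemma 1 they are ample for $t$ in a ball $B\subset\mathbb R^m$ about $0$.

Define $J_t$ by $\varphi_t^*dp=J_t\,dp$, and put $A_t=D\varphi_t$ and $\beta_t=d\log J_t$. By (T) and (J), for fixed $p\ne p'$ the maps
$$t\mapsto(\varphi_tp,\varphi_tp'),\qquad t\mapsto(\varphi_tp,A_t(p),\beta_t(p))\tag{1}$$
are submersions on $B$. For the second map, note that $t\mapsto j^2_p\varphi_t$ is a submersion, and that varying the second derivatives changes $\beta$ arbitrarily.

**Step 2: a Radon transform.** Use the Hodge decomposition to write $u=u_0+dh$, with $u_0\in H^{-s}$ coclosed and $h\in H^{1-s}$. Since
$$\operatorname{div}(\varphi_t^*Y)=(\operatorname{div}Y)\circ\varphi_t-\beta_t(\varphi_t^*Y),$$
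we have
$$0=\langle u,\varphi_t^*Y\rangle=\int\Big[u_0(A_t^{-1}Y\circ\varphi_t)-h\,(\operatorname{div}Y)\circ\varphi_t+h\,\beta_t(A_t^{-1}Y\circ\varphi_t)\Big]dp.\tag{2}$$

Let $\mathcal E\to N\times N$ be the bundle with fibre $\mathrm{Hom}(T_pN,T_qN)\oplus\mathbb R\oplus T_qN$. For $f=(f_1,f_2,f_3)$ in this fibre, put
$$w_{A,\beta}(f)=\operatorname{tr}(A^{-1}f_1)-f_2+\beta(A^{-1}f_3).$$
Abbreviate $w_{t,p}=w_{A_t(p),\beta_t(p)}$. For a section $f$ of $\mathcal E$, define
$$(Tf)(t)=\int_Nw_{t,p}\big(f(p,\varphi_tp)\big)\,dp,\qquad t\in B.$$
The map $(t,p)\mapsto(p,\varphi_tp)$ is a submersion and $N$ is compact, so $T$ extends continuously to distributions. Put
$$\mathbf f=(u_0\boxtimes Y,\ h\boxtimes\operatorname{div}Y,\ h\boxtimes Y).$$
Approximating $u_0,h,Y$ by smooth sections in their Sobolev norms shows that $T\mathbf f$ is the right side of (2). Let $\mathcal Df$ be the codifferential of $f_1$ in the variable $p$. Then
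$$T\mathbf f=0,\qquad\mathcal D\mathbf f=0.\tag{3}$$

**Step 3: the normal operator.** Take $\chi\in C_c^\infty(B)$ with $\chi\ge0$ and $\chi(0)>0$. We check that (F3) applies to $\Psi=T^*\chi T$. Its kernel $\mathcal K$ is the push-forward of the measure
$$\chi(t)\,w_{t,p}^*w_{t,p'}\,dt\,dp\,dp'$$
under $(t,p,p')\mapsto(p,\varphi_tp,p',\varphi_tp')$. It has no mass on $\{p=p'\}$. At off-diagonal points of its support we have $p\ne p'$. By (1), $\mathcal K$ is therefore smooth off the diagonal.

Near a diagonal point, use charts and write $p'=p+r\omega$ with $|\omega|=1$. The quotient
$$Q=r^{-1}\big(\varphi_t(p+r\omega)-\varphi_t(p)\big)$$
extends smoothly to $r=0$, with value $A_t(p)\omega$. By (1), the map $t\mapsto(\varphi_tp,Q)$ is a submersion for every small $r$, including $r=0$. So it pushes $\chi\,w_{t,p}^*w_{t,p'}\,dt$ forward to
$$\Theta(p,q,r,\omega,Q)\,dq\,dQ,$$
where $\Theta$ is smooth in all variables and vanishes for $|Q|$ larger than a constant. Thus
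$$\mathcal K(p,q,p',q')=r^{-d}\,\Theta\big(p,q,r,\omega,(q'-q)/r\big).$$
Writing $(p'-p,q'-q)=\rho(\theta_1,\theta_2)$ with $|\theta|=1$ gives
$$\mathcal K=\rho^{-d}|\theta_1|^{-d}\,\Theta\big(p,q,\rho|\theta_1|,\theta_1/|\theta_1|,\theta_2/|\theta_1|\big).$$
The coefficient of $\rho^{-d}$ vanishes near $\theta_1=0$, so it is smooth. Hence $\Psi$ is pseudodifferential of order $-d$.

**Step 4: ellipticity.** Fix $p$. Push $\chi\,dt$ forward by the second map in (1), and let $\nu(A,\beta)$ be the resulting density at $(p,A,\beta)$. It is smooth, nonnegative and compactly supported, and $\nu(I,0)>0$.

At $(p,p)$, in the variables $(a,b)=(p'-p,q'-p)$, the leading term of $\mathcal K$ is
$$\int\nu(A,\beta)\,w_{A,\beta}^*w_{A,\beta}\,\delta(b-Aa)\,dA\,d\beta.$$
Taking the Fourier transform, the principal symbol $\sigma$ of $\Psi$ satisfies
$$\langle\sigma(p,p;\xi,\eta)f,f\rangle=(2\pi)^d\int\nu(A,\beta)\,|w_{A,\beta}(f)|^2\,\delta(\xi+\eta\circ A)\,dA\,d\beta.$$
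For $\eta\ne0$, the delta factor is a positive multiple of Lebesgue measure on the affine space $\{A:\eta\circ A=-\xi\}$. So this form is nonnegative.

Suppose it vanishes on $f$ at $\xi=-\eta$. Then $w_{A,\beta}(f)=0$ for all $(A,\beta)$ near $(I,0)$ with $\eta\circ A=\eta$. Varying $\beta$ gives $f_3=0$, and $A=I$ gives $f_2=\operatorname{tr}f_1$. Now take $A^{-1}=I+v\otimes\alpha$, with $v\in\ker\eta$ and $\alpha$ a small covector. This gives $\alpha(f_1v)=0$, so $f_1$ vanishes on $\ker\eta$.

If the symbol of $\mathcal D$ also kills $f$, then $f_1(\eta^\sharp)=0$, and hence $f=0$. Consequently
$$\Psi+(1+\nabla^*\nabla)^{-(d+2)/2}\mathcal D^*\mathcal D$$
is elliptic at $(p,p;-\eta,\eta)$. By (3) it annihilates $\mathbf f$, so this covector is not in $\mathrm{WF}(\mathbf f)$. Finally, $u\boxtimes Y=\mathbf f_1+d_p\mathbf f_3$. ∎

### Separation of frequency scales

Choose a finite partition of unity $\rho_j$ subordinate to charts, with $\rho_1=1$ on a nonempty open set $U$. If $d=1$, orient the charts consistently. We claim that for $u\in W$ and $Y\in V$,
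$$|\widehat{\rho_iu}(\xi)|\,|\widehat{\rho_jY}(\eta)|\quad\text{decays rapidly on the cone }\ \tfrac12|\eta|\le|\xi|\le2|\eta|.\tag{4}$$

By (J), the orbits of $H$ in $T^*N\setminus0$ are open. Hence $H$ is transitive on each component of $T^*N\setminus0$. Apply Proposition 4 to $u$ and $\varphi^*Y$, for all $\varphi\in H$.

If $d\ge2$, we find that $\mathrm{WF}(u\boxtimes Y)$ contains no covector with both $\xi\ne0$ and $\eta\ne0$. This gives (4). If $d=1$, we get (4) where $\xi\eta<0$. It then holds on the whole cone, since $u$ is real and so $|\widehat{\rho_iu}|$ is even.

For $\lambda\ge1$, define
$$e_\lambda(Z)^2=\sum_j\int_{\lambda\le|\xi|\le2\lambda}|\widehat{\rho_jZ}(\xi)|^2\,d\xi,$$
$$a(\lambda)=\lambda^s\sup_{Y\in V,\ \|Y\|_s\le1}e_\lambda(Y),\qquad b(\lambda)=\lambda^{-s}\sup_{u\in W,\ \|u\|_{-s}\le1}e_\lambda(u).$$
The Fourier transforms involved are locally bounded, uniformly on these unit balls. Hence $a$ and $b$ are continuous.

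By (4), $\lambda^le_\lambda(u)e_\lambda(Y)$ is bounded in $\lambda$ for each $u,Y,l$. Apply the uniform boundedness principle, first in $Y$ and then in $u$. This gives
$$a(\lambda)b(\lambda)=O(\lambda^{-l})\quad\text{for every }l.\tag{5}$$

Next, fix $0\ne\psi\in C_c^\infty(U)$ and put, in the first chart,
$$Z_\lambda=\lambda^{-s}\psi(z)\cos(3\lambda z_1/2)\,\partial_1.$$
Outside the annulus $\lambda\le|\xi|\le2\lambda$, its Fourier transform is rapidly decreasing in $\lambda+|\xi|$. So for large $\lambda$ we have $\|Z_\lambda\|_s\le C$ and $\lambda^se_\lambda(Z_\lambda)\ge c>0$. By duality and Plancherel's theorem,
$$\operatorname{dist}_{H^s}(Z_\lambda,V)\le C\sup_{u\in W,\ \|u\|_{-s}\le1}|\langle u,Z_\lambda\rangle|\le C'b(\lambda)+o(1).$$
Split $Z_\lambda$ into its orthogonal projection to $V$ and the remainder. Using $\lambda^se_\lambda(Z)\le C\|Z\|_s$, we obtain $c\le C''(a(\lambda)+b(\lambda))+o(1)$. Thus
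$$a(\lambda)+b(\lambda)\ge c'>0\quad\text{for large }\lambda.\tag{6}$$

By (5) and (6), $a(\lambda)\ne b(\lambda)$ for all large $\lambda$. By continuity, the same function is the larger one for all large $\lambda$. It is bounded below by (6), so the other decays rapidly by (5).

Suppose $a$ decays rapidly. Summing over dyadic $\lambda$ shows that the unit ball of $V$ is bounded in $H^{s+1}$. By Rellich's theorem $\dim V<\infty$, contrary to Lemma 3.

Hence $b$ decays rapidly. The same argument shows that $W$ is finite-dimensional and consists of smooth forms. Regard them as density-valued by means of $dp$. For $u\in W$ and $X,Y\in\mathfrak g$,
$$\langle\mathcal L_Xu,Y\rangle=-\langle u,[X,Y]\rangle=0,$$
so $\mathcal L_Xu\in W$. Lemma 3 now gives $W=0$. This proves Theorem D. ∎

## 4. Proof of Theorem A

Put $E=F^2$ and $g_{ij}=\frac12E_{y^iy^j}$. In coordinates, let $\partial_v$ and $D_v$ denote differentiation in the constant direction $v$ with respect to $x$ and $y$, respectively. The spray coefficients, connection and horizontal lifts are
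$$G^i=\tfrac14g^{il}(y^jE_{x^jy^l}-E_{x^l}),\qquad\Gamma_v=(D_vG^i)\,\partial_{y^i},\qquad v^h=\partial_v-\Gamma_v.\tag{7}$$
By homogeneity, $v^h$ descends to the sphere bundle. The curvature fields are $R_x(u,v)=[u^h,v^h]|_{S_x}$.

Let $\tau_c$ be parallel translation along $c$, and set
$$\mathcal A_x=\{\tau_c^*R_{c(1)}(u,v):\ c(0)=x,\ u,v\in T_{c(1)}M\},\qquad\mathfrak h(x)=\mathrm{Lie}\big(\overline{\mathrm{Hol}^0_x}\big).$$

**Lemma 5.** *We have $\mathcal A_x\subset\mathfrak h(x)$. The holonomy is maximal if and only if $\mathcal A_x$ is ample.*

*Proof.* Let $\Phi(s,t)$ be translation around the coordinate parallelogram at $x$ with sides $su,tv$. Since $\Phi(s,0)=\mathrm{id}$, (F1) gives $\partial_t\Phi(s,0)\in\mathfrak h(x)$. Differentiating at $s=0$ gives $R_x(u,v)\in\mathfrak h(x)$. Also $\tau_c^*\mathfrak h(c(1))=\mathfrak h(x)$, so $\mathcal A_x\subset\mathfrak h(x)$. If $\mathcal A_x$ is ample, Theorem D gives maximality.

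Conversely, assume maximality. The closed span $\mathfrak a$ of $\mathcal A_x$ is invariant under holonomy, hence under $\mathrm{Diff}_0(S_x)$. So it is an ideal of $\mathfrak X(S_x)$. It is nonzero, since a flat connection has trivial $\mathrm{Hol}^0_x$.

By transitivity, near any point $p$ some $X\in\mathfrak a$ has the form $\partial_1$ in suitable coordinates. The brackets $[X,Z]$, with $Z$ supported in an arbitrarily small neighbourhood of $p$, realize all jets at $p$. Thus $\mathfrak a$ is ample. Conditions (J) and (T) concern continuous linear maps to finite-dimensional spaces, so $\mathcal A_x$ is ample too. ∎

### Openness

Let $F$ have maximal holonomy. By Lemmas 5 and 1, finitely many fields $\tau_{c_i}^*R(u_i,v_i)$ form an ample tuple. Keep $c_i,u_i,v_i$ fixed and vary $F$.

By (7), $\Gamma$ involves derivatives of $F$ of order at most three, and $R$ involves derivatives of order at most four. A $C^{k+4}$-small change of $F$ therefore changes $\tau_{c_i}$ little in $C^{k+1}$ and $R$ little in $C^k$. The tuple remains ample by Lemma 1, and Lemma 5 proves part 1.

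### Density

Fix a chart centred at a point $0$ of the prescribed ball. Let $g_y$ be the fundamental tensor at $(0,y)$. Take a covector $\xi\ne0$, a vector $v\in\ker\xi$, and a smooth positively 2-homogeneous function $a$ on $\mathbb R^n\setminus0$. Define
$$S_{\xi,a}(y)=g_y^{-1}\big(\xi(y)\,da-a\,\xi\big),\qquad Z_{\xi,v,a}=D_vS_{\xi,a}.$$
The field $Z_{\xi,v,a}$ is 1-homogeneous, so it descends to the sphere $S_0$. We will see that these fields are the top-order variations of the covariant derivatives of curvature.

**Lemma 6.** *The fields $Z_{\xi,v,a}$ generate an ample Lie algebra.*

*Proof.* Fix $p\in S_0$ and a neighbourhood $O$ of $p$. Let $\mathfrak d$ be the Lie algebra generated by those fields $Z_{\xi,v,a}$ that are supported in $O$. It suffices to prove $L_l(\mathfrak d,p)=\mathcal P_l$ for all $l$. Since $O$ is arbitrary, this gives both (J) and (T).

Choose linear coordinates $(y^0,z)$ in which $p$ is the ray through $(1,0)$ and $g_{(1,0)}$ is the identity. Use the hyperplane $y^0=1$ as a chart of $S_0$. Let $b(z)$ be a homogeneous polynomial of degree $l+2$. Take $\xi=dy^0$, $v=\partial/\partial z_1$, and $a=(y^0)^2b(z/y^0)$ near the ray, cut off inside $O$. On $y^0=1$,
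$$S_{\xi,a}=\nabla b+O(|z|^{l+2}),\qquad Z_{\xi,v,a}=\nabla(\partial_1b)+O(|z|^{l+1}).$$
Radial projection to the chart does not change this leading term.

So the Lie algebra $\bigoplus_lL_l(\mathfrak d,p)$ contains all polynomial gradient fields. These generate all polynomial vector fields (compare [Gr]), because
$$2(\partial_if)\,\partial_i=[\nabla f,\nabla(z_i^2/2)]+\nabla(z_i\partial_if)$$
for each fixed $i$. ∎

Given $\xi,v,a$ as above, choose $u$ with $\xi(u)=1$. For $j\ge1$, put
$$C_j(E)=(\operatorname{ad}u^h)^{j+1}v^h\big|_{S_0}.$$
This is the $j$-th derivative at $s=0$ of the pull-back of $R_{su}(u,v)$ by translation along the segment $[0,su]$. Hence $C_j(E)\in\mathfrak h(0)$.

By induction from (7), at $x=0$,
$$C_j(E)=-\partial_u^{j+1}\Gamma_v+\partial_u^j\partial_v\Gamma_u+\cdots,\tag{8}$$
where the omitted terms involve $x$-derivatives of $\Gamma$ of order at most $j$. For $c\in\mathbb R$, put
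$$E'=E+c\,\frac{\xi(x)^{j+2}}{(j+2)!}\,a(y).$$
This is the square of a Finsler metric for $x$ near $0$. By (7),
$$G'-G=\frac c4\,\frac{\xi(x)^{j+1}}{(j+1)!}\,S_{\xi,a}(y)+O(|x|^{j+2}).$$
Since $\xi(u)=1$ and $\xi(v)=0$, formula (8) gives the exact identity
$$C_j(E')=C_j(E)-\frac c4\,Z_{\xi,v,a}.\tag{9}$$
It also shows that the fields $C_{j'}$ with $j'<j$ are unchanged, whichever pair of vectors defines them.

By Lemmas 6 and 1, there are fields $Z_i=Z_{\xi_i,v_i,a_i}$, $1\le i\le m$, such that finitely many of their iterated brackets form an ample set. By Lemma 1, there are neighbourhoods $\mathcal U_i\subset\mathfrak X(S_0)$ of $Z_i$ such that any fields $Z_i'\in\mathcal U_i$ generate an ample Lie algebra.

Fix $r\ge2$ and put $j_i=r+i$. Starting from $E_0=E$, define
$$E_i=E_{i-1}+c_i\,\frac{\xi_i(x)^{j_i+2}}{(j_i+2)!}\,a_i(y).$$
Form $C_{j_i}$ using $v_i$ and a vector $u_i$ with $\xi_i(u_i)=1$. By (9), we may choose $c_1,c_2,\dots$ successively so large that
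$$-\frac4{c_i}C_{j_i}(E_i)=Z_i-\frac4{c_i}C_{j_i}(E_{i-1})\in\mathcal U_i.$$
Later steps do not change $C_{j_i}$. So $\mathfrak h(0)$ is ample for every metric whose square equals $E_m$ near $x=0$. By Theorem D, every such metric has maximal holonomy.

Finally, let $\zeta\in C_c^\infty(\mathbb R^n)$ equal $1$ near $0$, and put
$$E^\varepsilon=E+\zeta(x/\varepsilon)(E_m-E).$$
The difference $E_m-E$ vanishes to order at least $r+3$ at $x=0$. Hence $E^\varepsilon\to E$ in $C^r$ as $\varepsilon\to0$. For small $\varepsilon$, $\sqrt{E^\varepsilon}$ is a Finsler metric with maximal holonomy, equal to $F$ outside the prescribed ball. As $r$ is arbitrary, this proves part 2.

### Reversible metrics

For reversible $F$, the connection descends to the bundle with fibres $S_x/\pm$. Lemma 5 and the openness proof apply there unchanged. In Lemma 6, extend the functions $a$ evenly. The perturbations are then reversible, and the density proof applies on $S_0/\pm$. This proves part 3.

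### Meagreness

Fix a complete Riemannian metric on $M$. Loops at $x$ of length at most $l$ stay in a compact set. By Gronwall's inequality, their translations and the inverses are uniformly bounded in every $C^r$ norm. So they form a relatively compact subset of $\mathrm{Diff}(S_x)$. Compact subsets of this infinite-dimensional Fréchet manifold are nowhere dense. Taking the union over $l\in\mathbb N$ proves part 4. ∎

## 5. Proof of Theorem B

Here $d=n-1\ge2$. We realize $S_x$ as the hypersurface $\{F_x=1\}$. Put $\ell_y=g_y(y,\cdot)$, so that $T_yS_x=\ker\ell_y$. Nonzero constant curvature means that $R_x(u,v)$ is a fixed nonzero multiple of
$$K_{u,v}(y)=\ell_y(u)\,v-\ell_y(v)\,u;$$
see [MN1, §2]. These fields span every tangent space of $S_x$. Their derivatives
$$D_wK_{u,v}=g_y(w,u)\,v-g_y(w,v)\,u\tag{10}$$
are $g_y$-skew, hence trace-free. So $K_{u,v}$ preserves the probability measure $\mu_x$ on $S_x$ given by the normalized volume of cones.

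The mean Berwald curvature is $\partial^3G^i/\partial y^i\partial y^j\partial y^l$. It vanishes identically exactly when every $\operatorname{div}_y\Gamma_v$ is independent of $y$. By Liouville's formula, this means that all parallel translations between punctured tangent spaces have constant Jacobian. They are homogeneous and preserve $F$, so this is equivalent to
$$\tau_c^*\mu_{c(1)}=\mu_{c(0)}\quad\text{for all curves }c.\tag{11}$$
In that case the holonomy preserves a smooth measure and is not maximal in either sense. Reversibility also excludes maximality. This proves the necessity statements.

Now assume that (11) fails. Then $F$ is not Riemannian, so we can choose $x$ with $F_x$ non-Euclidean. Put $\mathfrak g=\mathfrak h(x)$. Let $\mathfrak k\subset\mathfrak g$ be the subalgebra of fields that are divergence-free for $\mu_x$. It contains all $K_{u,v}$. The group $\Lambda$ generated by the flows of $\mathfrak k$ is therefore transitive on $S_x$. It preserves $\mathfrak g$, $\mathfrak k$ and $\mu_x$.

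**Step 1: $\mathfrak g\ne\mathfrak k$.** Otherwise, for every curve $c$ from $x$, the fields $\tau_c^*K_{u,v}$ preserve both $\mu_x$ and $\tau_c^*\mu_{c(1)}$. They span all tangent spaces, so these two probability measures coincide. As $M$ is connected, (11) follows, a contradiction.

**Step 2: $L_1(\mathfrak k,p)=\mathfrak{sl}(T_pS_x)$ for all $p$.** Let $\gamma$ be the metric induced by $g$ on $S_x$. Taking $u,v\in\ker\ell_p$ in (10) shows that $L_1(\mathfrak k,p)\supset\mathfrak{so}(\gamma_p)$. The $\mathfrak{so}(d)$-module $\mathfrak{sl}(d)/\mathfrak{so}(d)$ is irreducible. So if the claim fails, transitivity gives $L_1(\mathfrak k,p)=\mathfrak{so}(\gamma_p)$ at every $p$. Then $\Lambda$ preserves the conformal class of $\gamma$.

Let $\mathsf C=\frac12\partial g/\partial y$ be the Cartan tensor. It is totally symmetric, and $\mathsf C_y(y,\cdot,\cdot)=0$. By (10), $\mathcal L_Kg=2\mathsf C(K,\cdot,\cdot)$ for $K=K_{u,v}$. These fields are conformal and span $TS_x$. Hence on $TS_x$ we have $\mathsf C(w,\cdot,\cdot)=\alpha(w)\gamma$ for some 1-form $\alpha$.

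For $0\ne e\perp w$, symmetry gives $\alpha(w)\gamma(e,e)=\alpha(e)\gamma(w,e)=0$. Thus $\mathsf C=0$ and $F_x$ is Euclidean, a contradiction.

**Step 3: $L_2(\mathfrak k,p)\ne0$.** Otherwise, by transitivity, the 2-jet of $X\in\mathfrak k$ at each point is a linear function of its 1-jet. This function depends smoothly on the point, because the 1-jets of $\mathfrak k$ have constant rank. By uniqueness for linear ODEs along curves, $X$ is determined by its 1-jet at $p$.

Thus $\mathfrak k_p\cong\mathfrak{sl}(d)$. By complete reducibility, $\mathfrak k=\mathfrak k_p\oplus\mathfrak m$, where $\mathfrak m$ is the standard module $\mathbb R^d$. The irreducible module $\bigwedge^2\mathbb R^d$ is isomorphic to neither $\mathbb R^d$ nor $\mathfrak{sl}(d)$. So the equivariant bracket map $\bigwedge^2\mathfrak m\to\mathfrak k$ is zero.

Hence $\mathfrak m$ is an abelian ideal of the finite-dimensional algebra $\mathfrak k$, and in particular it is $\Lambda$-invariant. A basis of $\mathfrak m$ is then a commuting frame on all of $S_x$. This would make the sphere $S^d$ a torus, which is false for $d\ge2$.

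**Step 4: $\mathfrak g$ satisfies (J).** Let $\mathcal P_2^0\subset\mathcal P_2$ be the divergence-free quadratic fields. Both $\mathcal P_2^0$ and $\mathcal P_2/\mathcal P_2^0\cong(\mathbb R^d)^*$ are irreducible $\mathfrak{sl}(d)$-modules. By Steps 2 and 3, $L_2(\mathfrak k,p)=\mathcal P_2^0$, and $L_2(\mathfrak g,p)$ is either $\mathcal P_2^0$ or $\mathcal P_2$.

Suppose it is $\mathcal P_2^0$ at one point, and hence at every point $p$. The linear map $\vartheta(X)=d(\operatorname{div}X)(p)$ vanishes on $\mathfrak k$ and on the fields of $\mathfrak g$ with zero 1-jet at $p$. By Step 2, it vanishes on every field in $\mathfrak g_p$ with trace-free linear part.

For $X\in\mathfrak g_p$ and $Z\in\mathfrak k_p$, we have $\operatorname{div}[Z,X]=Z(\operatorname{div}X)$. Therefore
$$0=\vartheta([Z,X])=\vartheta(X)\circ DZ(p).$$
Step 2 gives $\vartheta(X)=0$. Since $\mathfrak g=\mathfrak k+\mathfrak g_p$ and $p$ is arbitrary, every field in $\mathfrak g$ has constant divergence. On a closed manifold this constant is zero, contradicting Step 1.

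Thus $L_2(\mathfrak g,p)=\mathcal P_2$. Also $L_0(\mathfrak g,p)=\mathcal P_0$ and $L_1(\mathfrak g,p)\supset[\mathcal P_0,\mathcal P_2]=\mathcal P_1$. This is (J). By parallel translation, it holds for $\mathfrak h(x)$ at every $x\in M$.

**Step 5: separation of points.** Now let $x$ be arbitrary, and define $\mathfrak g$ and $\Lambda$ as before. For $y\in S_x$, let $\iota(y)$ be the other point of $S_x$ with parallel tangent hyperplane. Then $\iota$ is a smooth involution, and $\ell_{\iota y}=-c(y)\ell_y$ with $c>0$.

Suppose $\mathfrak g_p=\mathfrak g_q$ with $p\ne q$. For independent $u,v\in\ker\ell_p$, the field $K_{u,v}$ vanishes at $p$ and hence at $q$. So $\ker\ell_p=\ker\ell_q$, that is, $q=\iota p$.

The same applies to $(\varphi p,\varphi q)$ for all $\varphi\in\Lambda$. By transitivity, $\iota$ commutes with $\Lambda$. Hence
$$d\iota(K_{u,v}(y))=K_{u,v}(\iota y)=-c(y)K_{u,v}(y).$$
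So $d\iota=-c\,dy$ as $\mathbb R^n$-valued 1-forms on $S_x$. Differentiating gives $dc\wedge dy=0$, and $c$ is constant because $d\ge2$. Since $\iota^2=\mathrm{id}$, we get $c=1$. The set $\{\ell_y:y\in S_x\}$ is then symmetric about $0$, so $F_x=\max_{y\in S_x}\ell_y$ is reversible.

If $F$ is not reversible, choose $x$ where $F_x$ is not reversible. The algebras $\mathfrak g_p$ are then pairwise distinct, and Lemma 2 and Theorem D give maximality.

If $F$ is reversible, then $\iota=-\mathrm{id}$. The algebra $\mathfrak g$ descends to $S_x/\pm$, where its isotropy algebras are pairwise distinct. Lemma 2 and Theorem D give maximality modulo $\pm$. ∎

## 6. Proof of Corollary C

**Part 1.** In projective coordinates $G^i=Py^i$, so $\operatorname{div}_y\Gamma_v=(n+1)D_vP$. If the mean Berwald curvature vanishes identically, then $P$ is linear in $y$. Then so are the curvature fields $K_{u,v}$, and hence so is $\ell_y$. Thus $F$ is Riemannian. Theorem B now gives part 1.

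**Part 2.** The Funk metric of $\Omega$ has indicatrix $\partial\Omega-x$ at $x$, so it is not reversible. It is projectively flat, with $P=F/2$ and curvature $-1/4$; see [Tr]. For $n\ge3$, part 1 applies.

Let $n=2$. The algebra $\mathfrak h(x)$ contains the nowhere vanishing field $R=R_x(e_1,e_2)$. It also contains the covariant derivatives
$$\nabla_wR=3(D_wP)R=\tfrac32\ell_y(w)R,$$
computed in [MN1, §5]. These fields together with $R$ satisfy (T), because $y\mapsto\ell_y$ is injective on $S_x$.

Choose an angle coordinate $\theta$ in which $R$ is a constant multiple of $\partial_\theta$. The space $\mathfrak h(x)$ is closed and invariant under rotations in $\theta$. So it contains $\cos m\theta\,\partial_\theta$ and $\sin m\theta\,\partial_\theta$ for every frequency $m\ge1$ in the Fourier series of $\theta\mapsto\ell_{y(\theta)}$.

If two distinct positive frequencies occur, the four corresponding functions form a fundamental system of a fourth-order linear ODE. They span all 3-jets at every point, and Theorem D applies.

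Otherwise $\ell_{y(\theta)}$ traces an ellipse. The polar body of $\Omega-x$, and hence $\Omega$ itself, is then bounded by an ellipse. An affine map identifies $F$ with the Funk metric of the disc, whose holonomy is maximal by [MN1, MN2]. ∎

## References

* [Gr] *The Lie algebra generated by gradient vector fields*, arXiv:2607.26890.
* [GS] V. Guillemin, S. Sternberg, *Geometric Asymptotics*, AMS, 1977.
* [HM] B. Hubicska, Z. Muzsnay, *The holonomy group of projectively flat Randers two-manifolds of constant curvature*, arXiv:1805.05216.
* [HMM] B. Hubicska, V. S. Matveev, Z. Muzsnay, *Almost all Finsler metrics have infinite dimensional holonomy group*, arXiv:2007.12396.
* [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. I and III, Springer.
* [JC] Y. Jiang, X. Chen, *Algebraic vector fields on compact homogeneous spaces are 2-generated*, arXiv:2611.22265.
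* [K] P. Krée, *Les noyaux des opérateurs pseudo-différentiels classiques*, Ann. Inst. Fourier 19 (1969), 179–194.
* [MM] A. Mezrag, Z. Muzsnay, *The holonomy of spherically symmetric projective Finsler metrics of constant curvature*, J. Geom. Anal. 34 (2024), no. 257; arXiv:2405.07563.
* [MN1] Z. Muzsnay, P. T. Nagy, *Finsler spaces with infinite dimensional holonomy group*, arXiv:1012.0545.
* [MN2] Z. Muzsnay, P. T. Nagy, *Finsler 2-manifolds with maximal holonomy group of infinite dimension*, Differential Geom. Appl. 39 (2015); cf. arXiv:1210.6966.
* [MN3] Z. Muzsnay, P. T. Nagy, *Characterization of projectively flat Finsler manifolds of constant curvature with finite dimensional holonomy group*, arXiv:1304.1813.
* [O] H. Omori, *Infinite-Dimensional Lie Groups*, AMS, 1997.
* [Ta] M. E. Taylor, *Partial Differential Equations II*, Springer.
* [Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974), 304–307.
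* [Tr] M. Troyanov, *Funk and Hilbert geometries from the Finslerian viewpoint*, arXiv:1311.2508.
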